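# The motivic Satake equivalence via Bott–Samelson motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Richarz and Scholbach that identifies mixed Tate motives on $L^+G\backslash LG/L^+G$ with representations of an extension of Deligne's modified dual group. The theorem is deduced from the classical Satake equivalence by showing that Betti realization is fully faithful on Bott–Samelson motives over $\mathbf Z$.

**Contents.** 1. Introduction. 2. Motives on the affine Grassmannian. 3. The convolution product. 4. Evenness of intersection motives. 5. Mixed Tate motives. 6. The dual group.

## 1. Introduction

### 1.1. Motivation and goals

The geometric Satake equivalence of Lusztig, Ginzburg, Beilinson–Drinfeld and Mirković–Vilonen [MV07] recovers the dual group $\widehat G$ of a split reductive group $G$ from perverse sheaves on the affine Grassmannian. Its formulation involves a ground field and a cohomology theory. Richarz and Scholbach [RS21] removed both choices by replacing perverse sheaves with mixed Tate motives.

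Their proof takes the classical equivalence as an input and builds a Tannakian category above it, one property at a time. Tateness of convolution, change of base, parity vanishing and purity each have their own argument. The commutativity constraint comes from Gelfand's trick, and its verification rests on work of Zhu and of Lusztig–Yun. The Tannaka group is then identified over every $\mathbf Q_\ell$, and Minkowski's theorem shows that it is split.

The goal of this note is to replace these steps by one comparison. A computation on $\mathbf P^1$ shows that the stalks of Bott–Samelson motives over $\mathbf Z$ are sums of motives $1(n)[2n]$. It follows that Betti realization is bijective on morphisms between Bott–Samelson motives. Idempotents and isomorphisms therefore lift from topology, and the equivalence can be written down directly.

### 1.2. Results

Let $G$ be a split reductive group over $\mathbf Z$, with a Borel subgroup containing a split maximal torus $T$. Put $LG(R)=G(R(\!(\varpi)\!))$, $L^+G(R)=G(R[\![\varpi]\!])$ and $\mathrm{Gr}=LG/L^+G$. For $\mu\in X_*(T)^+$, the orbit $\mathrm{Gr}^\mu$ has relative dimension $d_\mu=\langle2\rho,\mu\rangle$ and closure $\mathrm{Gr}^{\le\mu}$.

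Let $S$ be a base scheme as in Notation 2.1, for example the spectrum of $\mathbf Z$, a finite field or a global field. Motives have rational coefficients. The abelian category
$$\mathcal M_S:=\mathrm{MTM}(L^+G_S\backslash LG_S/L^+G_S)$$
is constructed in [RS20]. Its simple objects are the intersection motives $\mathrm{IC}_{\mu,S}(n)$, and their direct sums form a full subcategory $\mathrm{Sat}_S$. We write $\star$ for convolution (§3.1) and $\omega\colon\mathcal M_S\to\mathrm{Vect}_{\mathbf Q}$ for global motivic cohomology (§5.2).

Let $V_\mu$ be the irreducible representation of the split $\mathbf Q$-group $\widehat G$ with highest weight $\mu$. Let $c_{\lambda\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$. The main step is the following.

**Theorem A.** *The motive $\mathrm{IC}_{\mu,\mathbf Z}[-d_\mu]$ is a direct summand of a Bott–Samelson motive, and $\mathrm{IC}_{\mu,S}$ is the pullback of $\mathrm{IC}_{\mu,\mathbf Z}$. Moreover,*
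$$\mathrm{IC}_{\lambda,S}\star\mathrm{IC}_{\mu,S}\simeq\bigoplus_\nu\mathrm{IC}_{\nu,S}\big(-\langle\rho,\lambda+\mu-\nu\rangle\big)^{\oplus c_{\lambda\mu}^\nu}.\tag{1.1}$$
(4.3, 4.5)

The remaining statements constitute the motivic Satake equivalence. They are lettered as in [RS21].

**Theorem B.** *i) The category $\mathcal M_S$ is closed under convolution.* (5.2)

*ii) The functor $\omega$ is $\mathbf Q$-linear, exact and faithful, and there are natural isomorphisms $\omega(A\star B)\simeq\omega(A)\otimes\omega(B)$.* (5.4, 6.2)

*iii) Exactly one symmetric monoidal structure on $(\mathcal M_S,\star)$ makes $\omega$, with these isomorphisms, a tensor functor.* (6.2)

Deligne's modified dual group is
$$\widehat G_1=(\widehat G\times\mathbf G_m)/\langle(2\rho(-1),-1)\rangle.$$
Its irreducible representations are the $V_\mu(n)$, $n\in\mathbf Z$, obtained by letting $z\in\mathbf G_m$ act on $V_\mu$ by $z^{2n-d_\mu}$. The character $\delta=V_0(1)$, given by $[g,z]\mapsto z^2$, has kernel $\widehat G$.

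**Theorem C.** *There is a symmetric monoidal equivalence*
$$\mathcal M_{\mathbf F_q}\simeq\mathrm{Rep}_{\mathbf Q}(\widehat G_1),\qquad\mathrm{IC}_{\mu,\mathbf F_q}(n)\mapsto V_\mu(n),$$
*which turns $\omega$ into the forgetful functor. For $\ell\nmid q$, its $\ell$-adic realization is the $\ell$-adic Satake equivalence.* (6.4, 6.5)

For general $S$, write the Tannaka group of mixed Tate motives on $S$ as $\mathscr G_S=\mathscr U_S\rtimes\mathbf G_m$, with $\mathscr U_S$ pro-unipotent. Then $\widehat G_1$ acts on $\mathscr U_S$ through $\delta$.

**Theorem D.** *i) Pullback is a symmetric monoidal equivalence $\mathrm{Sat}_{\mathbf Z}\simeq\mathrm{Sat}_S$. Both categories are equivalent to $\mathrm{Rep}_{\mathbf Q}(\widehat G_1)$.* (6.4)

*ii) The functor $\omega$ lifts to a symmetric monoidal equivalence*
$$\mathcal M_S\simeq\mathrm{Rep}_{\mathbf Q}(\mathscr U_S\rtimes\widehat G_1).$$
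(6.2)

Motives need not be compact, and representations need not be finite-dimensional.

The inputs are listed in §2. They are the foundations on which the statements rest, the decomposition theorem, and the classical Satake equivalence. No result of [RS21] is used. The proof needs no weight structure on $\mathrm{Gr}$, no geometric construction of a motivic commutativity constraint, and no Tannakian reconstruction for $\mathcal M_S$.

### 1.3. Related work

The computation in Lemma 3.4 is classical for sheaves [Spr82] and underlies the theory of parity sheaves [JMW14]. The closest precedent for our method is the work of Soergel and Wendt [SW18]. For finite flag varieties they prove pointwise purity of Bott–Samelson motives, and over finite fields they show that realization is a degrading functor. Eberhardt and Scholbach [ES23] study pointwise purity for reduced motives over more general bases.

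The idea of obtaining a motivic Satake category by comparing correspondences with maps of perverse sheaves appears in Zhu's construction with numerical motives [Zhu18, §2]. The decomposition in Proposition 5.1 is proved differently in [RS21, §5.1]. Lemma 5.4 is the fusion argument of [MV07, §6], restricted to a line.

Our contribution is to make the comparison over $\mathbf Z$, in a form (Proposition 4.1) that also allows arbitrary base change and arbitrary coefficient motives. That one statement controls the intersection motives, their convolutions and their extensions.

Cass, van den Hove and Scholbach [CvdHS22] prove a stronger theorem, with integral coefficients and for Beilinson–Drinfeld Grassmannians, without assuming [MV07]. They use constant term functors, cellular decompositions of Mirković–Vilonen intersections, and new Whitney–Tate stratifications. Our method does not give their theorem. There are also versions for ramified groups [vdH24], on the Fargues–Fontaine curve [Sch25], and for Nori motives [Pha26].

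## 2. Motives on the affine Grassmannian

This section fixes notation and states the results that we quote.

**Notation 2.1.** The base scheme $S$ satisfies the hypotheses of [RS21]. Thus it is irreducible, regular, and separated of finite type over an excellent Noetherian separated scheme of dimension at most $2$. It satisfies Beilinson–Soulé vanishing and has an $\ell$-adic realization in the sense of [RS20]. These hypotheses enter only through Synopsis 2.3.

A subscript $S$ on a motive over $\mathbf Z$ denotes pullback. A motive on an $S$-scheme is *constant* if it is pulled back from $S$. For $L\in\mathrm{DM}(S)$ we omit this pullback in $L\otimes A$. We write $h\colon\mathrm{DM}(\mathrm{Gr}_S)\to\mathrm{DM}(S)$ for the $!$-pushforward.

### 2.1. Loop groups and cells

The following facts hold over $\mathbf Z$; see [RS20, §4]. Let $\mathcal B\subset L^+G$ be the standard Iwahori subgroup. For $\nu\in X_*(T)$, let $x_\nu\in\mathrm{Gr}(\mathbf Z)$ be the class of $\varpi^\nu$. The Iwahori–Weyl group permutes these points, and a dot denotes a representative of one of its elements in $LG(\mathbf Z)$. The affine root group $U_{a+k}=\{u_a(c\varpi^k)\}$ fixes $x_\nu$ if $k\ge\langle a,\nu\rangle$. Hence, for every affine root $\alpha$, one of $U_\alpha$ and $U_{-\alpha}$ fixes $x_\nu$.

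The orbits $C_\nu=\mathcal Bx_\nu$ stratify $\mathrm{Gr}$, and we call them *cells*. Under the orbit map, a finite product of affine root groups in $\mathcal B$ maps isomorphically onto $C_\nu$ [RS20, Prop. 4.3.9]. So $C_\nu$ is an affine space, and $\mathcal B\to C_\nu$ has a section lying in $G(\mathcal O(C_\nu)[\varpi])$. For dominant $\mu$, the cell $C_\mu$ is open in $\mathrm{Gr}^{\le\mu}$.

A simple affine reflection $s$, with simple affine root $\alpha$, has a parahoric subgroup $\mathcal P_s$. The quotient $\mathcal P_s/\mathcal B\simeq\mathbf P^1$ is the union of the base point and the affine line $U_\alpha\dot s$.

For dominant $\mu$, fix a reduced expression $\varpi^\mu=s_1\cdots s_d\tau$, where $d=d_\mu$ and $\dot\tau$ normalizes $\mathcal B$. The Bott–Samelson map is
$$f_\mu\colon X_\mu=\mathcal P_{s_1}\times^{\mathcal B}\cdots\times^{\mathcal B}\mathcal P_{s_d}/\mathcal B\to\mathrm{Gr},\qquad[p_1,\dots,p_d]\mapsto p_1\cdots p_d\dot\tau x_0.\tag{2.2}$$
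Its source is smooth and projective over $\mathbf Z$, and over $\mathbf C$ it is a resolution of $\mathrm{Gr}^{\le\mu}$. We call $M_\mu=f_{\mu*}1$ a *Bott–Samelson motive*.

### 2.2. Stratified Tate motives

**Synopsis 2.3.**

i) The categories $\mathrm{DM}$ have six functors, satisfying base change, the projection formula, localization and relative purity ([CD19], [RS20, Syn. 2.1.1, Thm. 2.4.2]). For $p$ smooth of relative dimension $d$, the left adjoint of $p^*$ is $p_\sharp\simeq p_!(d)[2d]$. Pullback to an affine space is fully faithful. One has $\mathrm{Hom}_{\mathrm{DM}(S)}(1,1(n)[m])=K_{2n-m}(S)^{(n)}_{\mathbf Q}$.

ii) For motives over $\mathbf Z$, let $r$ be pullback to $\mathbf C$ followed by Betti realization, and fix an isomorphism $r(1(1))\simeq\mathbf Q$. Pullback to $S$, the functor $r$ and the $\ell$-adic realization commute with $\otimes$, $f^*$, $f_!$ and $p_\sharp$, through the canonical exchange maps [CD19, Ayo10, Ayo14].

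iii) The category $\mathrm{DTM}(S)$ of Tate motives has a t-structure in which $1(n)[k]$ has degree $-k$ and $\otimes$ is t-exact. The compact objects of its heart $\mathrm{MTM}(S)$ are the iterated extensions of the $1(n)$. The functor
$$\omega_S(L)=\bigoplus_n\mathrm{Hom}(1(n),\mathrm{gr}^W_{-2n}L)$$
gives a tensor equivalence $\mathrm{MTM}(S)\simeq\mathrm{Rep}_{\mathbf Q}(\mathscr G_S)$. The projection $\mathscr G_S\to\mathbf G_m$ corresponds to $1(1)$ [Lev93, §1].

iv) The stratifications of $\mathrm{Gr}_S$ by $L^+G$-orbits and by cells are Whitney–Tate: a motive whose $*$-restrictions to the strata are Tate also has Tate $!$-restrictions [RS20, Thm. 5.1.1]. For either stratification, such motives carry a glued perverse t-structure [RS20, Cor. 3.2.6].

v) Let $\mathrm{MTM}(\mathrm{Gr}_S)$ be the heart for the $L^+G$-orbits. It is the ind-completion of its compact objects, and these have finite length. The simple objects are the twists of $\mathrm{IC}_{\mu,S}$, the intermediate extension of $1[d_\mu]$ from $\mathrm{Gr}^\mu$. Their $\ell$-adic realizations are the twisted intersection complexes. The category $\mathcal M_S$ consists of the $L^+G$-equivariant motives whose underlying motive lies in $\mathrm{MTM}(\mathrm{Gr}_S)$. The forgetful functor $\mathcal M_S\to\mathrm{MTM}(\mathrm{Gr}_S)$ is fully faithful, and its image contains the simple objects [RS20, §§3.2–3.3, Thms. 5.2.3, 5.3.4].

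### 2.3. Perverse sheaves

Let $\mathrm{Perv}$ be the category of perverse $\mathbf Q$-sheaves on $\mathrm{Gr}(\mathbf C)$ that are constructible along the $L^+G$-orbits. Let $\mathcal I_\mu$ be the intersection complex of $\mathrm{Gr}^{\le\mu}(\mathbf C)$.

**Theorem 2.4.** *i)* ([BBD82, Thm. 6.2.5]) *The complex $\mathcal I_\mu[-d_\mu]$ is a direct summand of $rM_\mu=f_{\mu*}\mathbf Q$.*

*ii)* ([MV07], see also [BR18]) *The category $\mathrm{Perv}$ is semisimple and closed under convolution. Total cohomology $\mathrm H^*$ lifts to a monoidal equivalence $\mathrm{Perv}\simeq\mathrm{Rep}^{\mathrm{fd}}_{\mathbf Q}(\widehat G)$ sending $\mathcal I_\mu$ to $V_\mu$.*

The monoidal structure of $\mathrm H^*$ is recalled in the proof of Lemma 5.4.

**Remark 2.5.** Rational coefficients in ii) are no harder than complex ones. The cohomological grading is a cocharacter of the Tannaka group defined over $\mathbf Q$, and over $\mathbf C$ it becomes $2\rho$. Its centralizer is thus a maximal torus. This torus acts by $\mu$ on the top-degree line of $\mathrm H^*(\mathcal I_\mu)$. So all dominant characters are defined over $\mathbf Q$, and the group is split.

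## 3. The convolution product

We recall the definition of convolution and then prove the geometric lemma on which the paper rests. We work with motives of *bounded* support, meaning support in finitely many cells. The relevant groups then act through smooth quotients of finite type [RS20, Prop. 2.2.11], so all constructions take place on schemes of finite type. They extend to unbounded support by colimits.

### 3.1. Definition and associativity

Let $H$ be a smooth affine group acting on $Y$, and let $p\colon\mathcal T\to X$ be an $H$-torsor. For $A\in\mathrm{DM}(X)$ and $B\in\mathrm{DM}(H\backslash Y)$, the twisted product $A\widetilde\boxtimes B$ is the $!$-pullback of $A\boxtimes B$ [RS20, Prop. 2.4.4] along the smooth map $\mathcal T\times^HY\to X\times H\backslash Y$. The quotient map $q\colon\mathcal T\times Y\to\mathcal T\times^HY$ has the same relative dimension as $p$. So relative purity gives
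$$q^*(A\widetilde\boxtimes B)\simeq p^*A\boxtimes B.\tag{3.1}$$
In particular, a trivialization of $\mathcal T$ identifies $A\widetilde\boxtimes B$ with $A\boxtimes B$.

Equivariant motives and twisted products involve $!$-pullback only along smooth maps. By relative purity and base change, they are therefore compatible with $*$-pullback and $!$-pushforward in $X$ and $Y$, with change of the group $H$, and with the three functors of Synopsis 2.3 ii).

For a motive $A$ on $\mathrm{Gr}$ and an $L^+G$-equivariant motive $B$, convolution is defined by
$$A\star B=m_!(A\widetilde\boxtimes B),\qquad m\colon LG\times^{L^+G}\mathrm{Gr}\to\mathrm{Gr}.$$
It is equivariant if $A$ is, and it is then the convolution product of [RS21]. The unit is $\mathrm{IC}_0$. Both $(A\star B)\star C$ and $A\star(B\star C)$ are the pushforward of $A\widetilde\boxtimes B\widetilde\boxtimes C$, which gives the associativity constraint. Convolution and this constraint commute with pullback to $S$, with realizations, and with $L\otimes-$ in each variable for $L\in\mathrm{DM}(S)$.

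### 3.2. Preservation of even motives

In this subsection the base is $\operatorname{Spec}\mathbf Z$.

**Definition 3.2.** An object of $\mathrm{DM}(\mathbf Z)$ is *Lefschetz* if it is a finite direct sum of motives $1(n)[2n]$, $n\in\mathbf Z$. A motive on $\mathrm{Gr}$ with bounded support is *even* if its $*$-restriction to each cell is the pullback of a Lefschetz motive.

**Lemma 3.3.** *i) Lefschetz motives are closed under extensions and direct summands, and $r$ is fully faithful on them.*

*ii) Even motives are closed under tensor products and direct summands. A map $\phi$ of even motives is invertible if $r\phi$ is.*

*iii) If $A$ is even, then $h(A)$ is Lefschetz.*

*Proof.* We have
$$\mathrm{Hom}\big(1(a)[2a],1(b)[2b+i]\big)=K_{-i}(\mathbf Z)^{(b-a)}_{\mathbf Q}.$$
For $i=1$ this vanishes, so extensions split. For $i=0$ it is $\mathbf Q$ if $a=b$ and zero otherwise. Thus $r$ identifies Lefschetz motives with finite-dimensional evenly graded vector spaces, which proves i).

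Part ii) follows from i), because pullback to a cell is fully faithful and the restrictions to the cells are jointly conservative.

For iii), localization writes $h(A)$ as an iterated extension of the Lefschetz motives $x_\nu^*A(-l_\nu)[-2l_\nu]$, where $l_\nu$ is the relative dimension of $C_\nu$. ∎

A $\mathcal B$-equivariant motive $B$ is constant on each cell, since $\mathcal B\to C_\nu$ has a section. If its support is bounded, it is therefore even exactly when all stalks $x_\nu^*B$ are Lefschetz. For a simple affine reflection $s$, put
$$D_sB=m_{s!}(1\widetilde\boxtimes B),\qquad m_s\colon\mathcal P_s\times^{\mathcal B}\mathrm{Gr}\to\mathrm{Gr}.$$
This motive is $\mathcal P_s$-equivariant, and its support is bounded if that of $B$ is.

**Lemma 3.4.** *If $B$ is $\mathcal B$-equivariant and even, then so is $D_sB$.*

*Proof.* Let $x=x_\nu$, and let $\alpha$ be the simple affine root of $s$. By $\mathcal P_s$-equivariance, the stalks of $D_sB$ at $x$ and $sx$ are isomorphic. The group $U_\alpha$ fixes one of these two points, so we may assume that it fixes $x$.

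The fiber $m_s^{-1}(x)\simeq\mathcal P_s/\mathcal B$ consists of the point $[1,x]$ and the affine line of points
$$[u\dot s,\dot s^{-1}u^{-1}x]=[u\dot s,sx],\qquad u\in U_\alpha.$$
By (3.1), the motive $1\widetilde\boxtimes B$ is constant on this line, with value $(sx)^*B$. Base change and localization give a triangle
$$(sx)^*B(-1)[-2]\to x^*D_sB\to x^*B.$$
The middle term is Lefschetz by Lemma 3.3 i). ∎

**Corollary 3.5.** *If $B$ is $L^+G$-equivariant and even, then $M_\mu\star B$ is even. In particular, $M_\mu=M_\mu\star\mathrm{IC}_0$ is even.*

*Proof.* The pullback of $LG\times^{L^+G}\mathrm{Gr}$ along $f_\mu$ in the first factor is identified with $\mathcal P_{s_1}\times^{\mathcal B}\cdots\times^{\mathcal B}\mathcal P_{s_d}\times^{\mathcal B}\mathrm{Gr}$ by moving $\dot\tau$ into the last factor. Pushing forward one factor at a time gives
$$M_\mu\star B\simeq D_{s_1}\cdots D_{s_d}(\dot\tau_*B).$$
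Since $\dot\tau$ normalizes $\mathcal B$ and permutes the $x_\nu$, the motive $\dot\tau_*B$ is $\mathcal B$-equivariant and even. Now apply Lemma 3.4 repeatedly. ∎

## 4. Evenness of intersection motives

In this section we compute maps into Bott–Samelson motives and deduce Theorem A.

### 4.1. Maps into Bott–Samelson motives

**Proposition 4.1.** *Let $A$ be even, and let $E$ be a direct summand of some $M_\mu$. There are a Lefschetz motive $N=N(A,E)$ and a map $u\colon A\to N\otimes E$ with the following property. For every $S$ and all $L,L'\in\mathrm{DM}(S)$, composition with $u_S$ is a bijection*
$$\mathrm{Hom}(L\otimes N_S,L')\xrightarrow{\ \simeq\ }\mathrm{Hom}(L\otimes A_S,L'\otimes E_S).\tag{4.2}$$
*The same holds with $r$ in place of pullback to $S$, for bounded complexes $L,L'$ of finite-dimensional vector spaces. In particular,*
$$r\colon\mathrm{Hom}(A,E)\to\mathrm{Hom}(rA,rE)$$
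*is bijective.*

*Proof.* First let $E=M_\mu$. Write $f=f_\mu$, let $p$ be the structure map of $X_\mu$, and put
$$N=p_\sharp f^*A\simeq h(A\otimes M_\mu)(d_\mu)[2d_\mu].$$
This motive is Lefschetz by Corollary 3.5 and Lemma 3.3. Since $f$ is proper and $p$ is smooth, adjunction and the projection formulas give
$$\mathrm{Hom}(L\otimes N,L')=\mathrm{Hom}(p^*L\otimes f^*A,p^*L')=\mathrm{Hom}(L\otimes A,L'\otimes f_*1).$$
This bijection is composition with the unit $u\colon A\to f_*p^*p_\sharp f^*A=N\otimes M_\mu$. The same computation applies over $S$ and to sheaves. By Synopsis 2.3 ii), the units occurring there are $u_S$ and $ru$.

Now let $E$ be the image of an idempotent $e$ of $M_\mu$. By the Yoneda lemma, there is an idempotent $e'$ of $N$ with $(1\otimes e)u=(e'\otimes1)u$. This identity persists after pullback and realization, so all the bijections intertwine $e'$ and $e$. We take $N(A,E)$ to be the image of $e'$.

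The map in the last assertion is thereby identified with $r\colon\mathrm{Hom}(N,1)\to\mathrm{Hom}(rN,\mathbf Q)$. This is bijective by Lemma 3.3 i). ∎

### 4.2. Intersection motives are even

**Theorem 4.3.** *The motive $E_\mu:=\mathrm{IC}_{\mu,\mathbf Z}[-d_\mu]$ is a direct summand of $M_\mu$, and hence even. Moreover, $r\,\mathrm{IC}_{\mu,\mathbf Z}\simeq\mathcal I_\mu$ and $(\mathrm{IC}_{\mu,\mathbf Z})_S\simeq\mathrm{IC}_{\mu,S}$.*

*Proof.* By Proposition 4.1, $\mathrm{End}(M_\mu)=\mathrm{End}(rM_\mu)$. Theorem 2.4 i) therefore gives a summand $E$ of $M_\mu$ such that $P=E[d_\mu]$ realizes to $\mathcal I_\mu$. It suffices to show that $P_S\simeq\mathrm{IC}_{\mu,S}$ for every $S$, including $\operatorname{Spec}\mathbf Z$.

Consider motives $Q$ on $\mathrm{Gr}^{\le\mu}_S$ that are Tate along the cells, restrict to $1[d_\mu]$ on $C_\mu$, and satisfy
$$j^*Q\text{ lies in degrees}<-l,\qquad j^!Q\text{ lies in degrees}>-l\tag{4.4}$$
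for every other cell $j\colon C\to\mathrm{Gr}^{\le\mu}_S$, of relative dimension $l$. Such a $Q$ is the intermediate extension from $C_\mu$, so it is unique up to isomorphism [BBD82, Cor. 1.4.24].

The motive $\mathrm{IC}_{\mu,S}$ has these properties. Indeed, its $*$- and $!$-restrictions to $\mathrm{Gr}^\lambda$ lie in degrees $\le-d_\lambda$ and $\ge-d_\lambda$ respectively, with strict inequalities for $\lambda\ne\mu$. For a cell $i\colon C\to\mathrm{Gr}^\lambda$ of codimension $c$, one has $i^!=i^*(-c)[-2c]$ on Tate motives. This gives (4.4). The same argument shows that $\mathcal I_\mu$ satisfies (4.4).

We now check the properties for $P_S$. A shifted Lefschetz motive, its pullback to $S$ and its realization are nonzero in the same degrees. Since $E$ is even and $rP=\mathcal I_\mu$, this gives the conditions on the support, on the open cell and on $j^*P_S$.

The motive $j^!P_S$ is Tate by Synopsis 2.3 iv). As $C$ is an affine space, it is constant, say with value $K\in\mathrm{DM}(S)$. Put $N=N(j_!1,E)$. By (4.2),
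$$\mathrm{Hom}(L,K)=\mathrm{Hom}(L\otimes j_!1,P_S)=\mathrm{Hom}(L\otimes N_S,1[d_\mu])$$
naturally in $L$. Hence $K\simeq N_S^\vee[d_\mu]$. Likewise, $j^!\mathcal I_\mu$ is constant with value $(rN)^\vee[d_\mu]$. So $j^!P_S$ and $j^!\mathcal I_\mu$ lie in the same degrees, and (4.4) holds for $P_S$. ∎

By the full faithfulness in Synopsis 2.3 v), the isomorphism $(\mathrm{IC}_{\mu,\mathbf Z})_S\simeq\mathrm{IC}_{\mu,S}$ also holds equivariantly.

### 4.3. Convolution of intersection motives

**Corollary 4.5.** *There is an isomorphism (1.1) in $\mathcal M_S$.*

*Proof.* By Theorem 4.3 we may take $S=\operatorname{Spec}\mathbf Z$. The motive $A=E_\lambda\star E_\mu$ is a summand of $M_\lambda\star E_\mu$, so it is even by Corollary 3.5. The splitting of $M_\lambda$ need not be equivariant here, because it occurs in the first variable.

If $c_{\lambda\mu}^\nu\neq0$, then $e_\nu=\langle\rho,\lambda+\mu-\nu\rangle$ is an integer. Put
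$$A'=\bigoplus_\nu E_\nu(-e_\nu)[-2e_\nu]^{\oplus c_{\lambda\mu}^\nu}.$$
Since $d_\nu+2e_\nu=d_\lambda+d_\mu$, Theorem 2.4 ii) gives an isomorphism $rA\simeq rA'$. It lifts to a map $A\to A'$ by Proposition 4.1, applied to the even motives $A(e_\nu)[2e_\nu]$. The lift is invertible by Lemma 3.3 ii).

Shifting by $d_\lambda+d_\mu$ gives (1.1) for the underlying motives. So the left side lies in $\mathcal M_{\mathbf Z}$, and the isomorphism is equivariant by Synopsis 2.3 v). ∎

## 5. Mixed Tate motives

We now describe the abelian category $\mathcal M_S$ and make $\omega$ compatible with convolution. We write $\mathrm{IC}_\mu$ for $\mathrm{IC}_{\mu,S}$.

### 5.1. Decomposition of objects

**Proposition 5.1.** *The functor*
$$\prod_{\mu\in X_*(T)^+}\mathrm{MTM}(S)\to\mathcal M_S,\qquad(L_\mu)\mapsto\bigoplus_\mu L_\mu\otimes\mathrm{IC}_\mu,$$
*and the forgetful functor $\mathcal M_S\to\mathrm{MTM}(\mathrm{Gr}_S)$ are equivalences.*

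*Proof.* The first functor is well defined, since $\mathrm{MTM}(S)$ is generated by the $1(n)$ under extensions and filtered colimits. The second is fully faithful, so it suffices to show that the composite is an equivalence. The composite preserves filtered colimits, so we may restrict to compact objects.

Put $N'=N(E_\lambda,E_\mu)[d_\lambda-d_\mu]$. For $L,L'\in\mathrm{MTM}(S)$, the bijection (4.2) reads
$$\mathrm{Hom}(L\otimes\mathrm{IC}_\lambda,L'\otimes\mathrm{IC}_\mu[i])=\mathrm{Hom}(L\otimes N'_S,L'[i]).$$
The motive $N'$ is a sum of motives $1(n)[k]$. By the version of (4.2) for sheaves, the number of summands with a given $k$ is $\dim\mathrm{Hom}(\mathcal I_\lambda,\mathcal I_\mu[k])$. As $\mathrm{Perv}$ is semisimple, this number is zero for $k\le1$, except that it is $1$ when $k=0$ and $\lambda=\mu$. In that case $N'$ is Lefschetz, so the exceptional summand is $1$. The projection onto it is the map $N'\to1$ corresponding to $\mathrm{id}_{E_\mu}$.

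For $i\le1$, the summands with $k\ge2$ contribute nothing, by the t-structure on $\mathrm{DTM}(S)$. So for $i\in\{0,1\}$ the group above vanishes if $\lambda\ne\mu$. If $\lambda=\mu$, then $\phi\mapsto\phi\otimes\mathrm{id}$ identifies it with $\mathrm{Hom}(L,L'[i])$.

Our functor is thus exact, fully faithful and bijective on $\mathrm{Ext}^1$. Its image contains all simple objects, and hence all objects of finite length. ∎

**Corollary 5.2.** *The categories $\mathrm{Sat}_S$ and $\mathcal M_S$ are closed under convolution.*

*Proof.* Use Proposition 5.1, formula (1.1) and the isomorphism
$$(L\otimes\mathrm{IC}_\lambda)\star(L'\otimes\mathrm{IC}_\mu)\simeq L\otimes L'\otimes(\mathrm{IC}_\lambda\star\mathrm{IC}_\mu).\qquad∎$$

**Remark 5.3.** The auxiliary Theorem A of [RS21] says that convolution on $L^+G\backslash LG/L^+G$ preserves stratified Tate motives, and purity of compact ones. We do not need it, but it also follows from (1.1). We do not treat its variant for other parahoric subgroups.

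The first assertion holds because the $\mathrm{IC}_\mu(n)$ generate the equivariant stratified Tate motives under shifts and colimits [RS20, Thm. 5.3.4]. For the second, the motives $E_{\mu,S}(n)[2n]$ have weight $0$ by Theorem 4.3, and they generate the compact stratified Tate motives on $\mathrm{Gr}_S$. So every such motive of weight $0$ is a summand of a finite sum of them [Bon10, Thm. 4.3.2]. If it is equivariant, perverse truncation makes it an equivariant iterated extension of motives $E_{\mu,S}(n)[2n]$. By (1.1), a convolution of two such objects is again such an extension, and so has weight $0$.

### 5.2. The fiber functor

Filtering by cells shows that $h$ takes stratified Tate motives to Tate motives. The functor $\omega$ of [RS21] is
$$\omega(A)=\bigoplus_i\omega_S\big(\mathrm H^ih(A)\big).$$

**Lemma 5.4.** *For $A,B\in\mathcal M_S$ there is a natural isomorphism $h(A\star B)\simeq h(A)\otimes h(B)$. It commutes with pullback from $\mathbf Z$ and with $L\otimes-$ in each variable. Its Betti and $\ell$-adic realizations induce the classical monoidal structure on total cohomology.*

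*Proof.* By Beauville–Laszlo gluing, $\mathrm{Gr}(R)$ classifies $G$-torsors $\mathcal E$ on $\operatorname{Spec}R[\varpi]$ with a trivialization $\beta$ away from $\varpi=0$. Let $\mathcal T\to\mathrm{Gr}\times\mathbf A^1$ be the $L^+G$-torsor whose fiber at $(\mathcal E,\beta,t)$ consists of the trivializations of $\mathcal E$ over $R[\![\varpi-t]\!]$. Put
$$K=\pi_!\big((A\boxtimes1)\widetilde\boxtimes B\big),\qquad\pi\colon\mathcal T\times^{L^+G}\mathrm{Gr}\to\mathbf A^1_S.$$
At $t=0$ the torsor is $LG\to\mathrm{Gr}$, and at $t=1$ it is trivialized by $\beta$. So the fibers of $K$ at $0$ and $1$ are $h(A\star B)$ and $h(A)\otimes h(B)$.

The inclusion of a cell $C$ lifts to $G(\mathcal O(C)[\varpi^{\pm1}])$ by §2.1. Hence the universal torsor $\mathcal E$, and with it $\mathcal T$, is trivial over $C\times\mathbf A^1$. Filtering $A$ by cells shows that $K$ is built from constant motives by extensions and colimits. Pullback to $\mathbf A^1$ is fully faithful and preserves colimits. So $K$ is constant, and its fibers at $0$ and $1$ are canonically isomorphic.

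Each step commutes with pullback, with $L\otimes-$ and with realizations. The classical monoidal structure is defined by pushing the twisted product forward from the Beilinson–Drinfeld convolution Grassmannian to $\mathbf A^2$. The cohomology sheaves are constant, and one compares their stalks on and off the diagonal ([MV07, §6]; see [Ric14] and [Zhu17, §5.4] for $\ell$-adic sheaves). The restriction of that family to $\{0\}\times\mathbf A^1$ is $\pi$, which proves the last claim. ∎

Since $\otimes$ is t-exact on $\mathrm{DTM}(S)$ and $\omega_S$ is monoidal, we obtain isomorphisms
$$\kappa_{A,B}\colon\omega(A\star B)\simeq\omega(A)\otimes\omega(B).\tag{5.5}$$

Let $\mathrm{Sat}^c_S\subset\mathrm{Sat}_S$ consist of the finite sums. For $P\in\mathrm{Sat}^c_{\mathbf Z}$, each $\mathrm H^ih(P)$ is a direct sum of Tate twists, by Theorem 4.3 and Lemma 3.3 iii). On such sums, the chosen isomorphism $r(1(1))\simeq\mathbf Q$ identifies the tensor functors $\omega_{\mathbf Z}$ and $r$. This gives a natural isomorphism
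$$\omega(P)\simeq\mathrm H^*(rP).\tag{5.6}$$
By Lemma 5.4, it carries $\kappa$ to the monoidal structure of $\mathrm H^*$.

## 6. The dual group

It remains to put the group action on $\omega$. We do so first over $\mathbf Z$ on sums of intersection motives, and then in general.

### 6.1. The Satake category

**Theorem 6.1.** *The pair $(\omega,\kappa)$ lifts to a monoidal equivalence $\mathrm{Sat}^c_{\mathbf Z}\simeq\mathrm{Rep}^{\mathrm{fd}}_{\mathbf Q}(\widehat G_1)$ sending $\mathrm{IC}_\mu(n)$ to $V_\mu(n)$.*

*Proof.* By (5.6) and Theorem 2.4 ii), the group $\widehat G$ acts naturally on $\omega(P)$. For the same reason, $\kappa$ is $\widehat G$-equivariant and compatible with the associativity and unit constraints.

Give $\mathrm{IC}_\mu(n)$ the degree $2n-d_\mu$. Every object then decomposes canonically by degree as $P=\bigoplus_kP_k$. Let $z\in\mathbf G_m$ act on $\omega(P_k)$ by $z^k$. Every summand on the right of (1.1) has degree $-d_\lambda-d_\mu$. So degrees add under convolution, and $\kappa$ is $\mathbf G_m$-equivariant.

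The two actions commute, and $\omega(\mathrm{IC}_\mu(n))=V_\mu(n)$ by construction. Hence the action factors through $\widehat G_1$. The resulting functor matches the simple objects of two semisimple categories in which every simple object has endomorphism ring $\mathbf Q$. It is therefore an equivalence. ∎

### 6.2. The full Tannakian group

Put
$$\Gamma=\mathscr G_S\times_{\mathbf G_m}\widehat G_1=\mathscr U_S\rtimes\widehat G_1.$$
We regard representations of $\mathscr G_S$ and of $\widehat G_1$ as representations of $\Gamma$.

**Theorem 6.2.** *The pair $(\omega,\kappa)$ lifts to a monoidal equivalence $\mathcal M_S\simeq\mathrm{Rep}_{\mathbf Q}(\Gamma)$ sending $\mathrm{IC}_\mu(n)$ to $V_\mu(n)$. Consequently Theorems B and D ii) hold.*

*Proof.* The group $\widehat G$ is normal in $\Gamma$, with quotient $\mathscr G_S$. Since $\widehat G$ is split reductive in characteristic $0$, every representation $V$ of $\Gamma$ decomposes canonically as
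$$V=\bigoplus_\mu\mathrm{Hom}_{\widehat G}(V_\mu(0),V)\otimes V_\mu(0),$$
and the multiplicity spaces are representations of $\mathscr G_S$. So $(L_\mu)\mapsto\bigoplus_\mu\omega_S(L_\mu)\otimes V_\mu(0)$ is an equivalence $\prod_\mu\mathrm{MTM}(S)\simeq\mathrm{Rep}_{\mathbf Q}(\Gamma)$. Together with Proposition 5.1, it gives an equivalence $\mathcal M_S\simeq\mathrm{Rep}_{\mathbf Q}(\Gamma)$.

For $L\in\mathrm{MTM}(S)$ and $P\in\mathrm{Sat}^c_{\mathbf Z}$, base change and the projection formula give a natural isomorphism
$$\omega(L\otimes P_S)\simeq\omega_S(L)\otimes\omega(P).\tag{6.3}$$
Taking $P=\mathrm{IC}_{\mu,\mathbf Z}$ shows that our equivalence lifts $\omega$, and (6.3) is $\Gamma$-equivariant for these $P$ by definition. It is also equivariant for their twists, because $\Gamma$ acts on $\omega_S(1(n))$ and on $V_0(n)$ by the same character. Hence it is equivariant for all $P$.

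By Lemma 5.4, the isomorphism $\kappa$ for $L\otimes P_S$ and $L'\otimes P'_S$ corresponds under (6.3) to the tensor product of $\kappa_{P,P'}$ and $\omega_S(L\otimes L')\simeq\omega_S(L)\otimes\omega_S(L')$. No sign appears, since $L$ and $L'$ lie in cohomological degree $0$. Both factors are equivariant, associative and unital, by Theorem 6.1 and Synopsis 2.3 iii). Every object of $\mathcal M_S$ is a direct sum of objects $L\otimes P_S$, so the equivalence is monoidal.

The functor $\omega$ is now a forgetful functor, so it is $\mathbf Q$-linear, exact and faithful. Transporting the symmetry of $\mathrm{Rep}_{\mathbf Q}(\Gamma)$ gives a symmetric monoidal structure for which $(\omega,\kappa)$ is a tensor functor. It is unique because $\omega$ is faithful. ∎

**Corollary 6.4.** *Theorem D i) holds, and $\mathcal M_{\mathbf F_q}=\mathrm{Sat}_{\mathbf F_q}\simeq\mathrm{Rep}_{\mathbf Q}(\widehat G_1)$.*

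*Proof.* Theorem 6.2 identifies $\mathrm{Sat}_S$ with the direct sums of the $V_\mu(n)$, that is, with $\mathrm{Rep}_{\mathbf Q}(\widehat G_1)$. By (6.3) for $L=1$ and Lemma 5.4, pullback from $\mathbf Z$ corresponds to the identity tensor functor.

The groups $K_i(\mathbf F_q)$ are finite for $i>0$ [Qui72]. So there are no extensions between Tate twists over $\mathbf F_q$, and $\mathscr U_{\mathbf F_q}$ is trivial. ∎

### 6.3. Compatibility with the $\ell$-adic realization

Let $\ell\nmid q$. Let $\mathrm{Sat}_\ell$ be the category of finite sums of Tate twists of $\ell$-adic intersection complexes on $\mathrm{Gr}_{\mathbf F_q}$. The $\ell$-adic Satake equivalence [Zhu17, 5.5.14] lifts geometric cohomology to a tensor equivalence $\mathrm{Sat}_\ell\simeq\mathrm{Rep}^{\mathrm{fd}}_{\mathbf Q_\ell}(\widehat G_1)$. We normalize it so that the $n$-th twist of the intersection complex for $\mu$ goes to $V_\mu(n)$. The following completes the proof of Theorem C.

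**Proposition 6.5.** *The $\ell$-adic realization $\rho_\ell\colon\mathrm{Sat}^c_{\mathbf F_q}\to\mathrm{Sat}_\ell$ is symmetric monoidal. Under the two Satake equivalences it is extension of scalars from $\mathbf Q$ to $\mathbf Q_\ell$, up to an inner automorphism of the dual group, that is, up to the choice of a pinning.*

*Proof.* The functor $\rho_\ell$ commutes with convolution by §3.1. As in (5.6), a basis of $\mathbf Q_\ell(1)$ gives $\omega(P)\otimes\mathbf Q_\ell\simeq\mathrm H^*(\rho_\ell P)$, and this isomorphism is monoidal by Lemma 5.4. In both categories, the faithful fiber functor sends the commutativity constraint to the flip of vector spaces. Hence $\rho_\ell$ is symmetric.

It is therefore given by an endomorphism $\theta$ of $\widehat G_{1,\mathbf Q_\ell}$. By Synopsis 2.3 v), $\theta^*V_\mu(n)\simeq V_\mu(n)$ for all $\mu$ and $n$. So $\theta^*$ is an equivalence, and $\theta$ is an automorphism acting trivially on the based root datum. Such an automorphism is inner. ∎
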